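\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{settings}[theorem]{Settings}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
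\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}

\title[NCCRs of toric rings beyond the quasi-symmetric case]{Non-commutative crepant resolutions of toric rings\\ beyond the quasi-symmetric case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13C14, 16S38; Secondary 14M25, 14E15, 14F08.}
\keywords{Non-commutative crepant resolutions, toric rings, silting objects, quasi-symmetric representations}

\begin{abstract}
A toric ring is quasi-symmetric if its weights sum to zero on every line through the origin. \v{S}penko and Van den Bergh showed that such a ring has a splitting non-commutative crepant resolution (= NCCR). We study what happens when some lines are unbalanced. First, we show that a Gorenstein toric ring with three unbalanced lines has an NCCR. Its class group may be free of any rank, and its quasi-symmetric part is arbitrary. The same holds for any number of coplanar unbalanced lines under a sign condition. Second, we prove a converse to the theorem of \v{S}penko and Van den Bergh: for weakly symmetric weights, a splitting NCCR forces quasi-symmetry up to a bounded error. It follows that, for bounded weights and class group of any fixed rank at least two, almost no Gorenstein toric ring has a splitting NCCR, or even an NCCR whose summands have bounded rank.
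\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

This paper is about the existence of non-commutative crepant resolutions of toric rings, and about the modules needed to build them. The notion is due to Van den Bergh \cite{VdB2}.

\begin{definition}
Let $R$ be a Gorenstein normal domain. A non-zero reflexive $R$-module $M$ \emph{gives a non-commutative crepant resolution} (= \emph{NCCR}) of $R$ if $\End_R(M)$ has finite global dimension and is a maximal Cohen--Macaulay (= MCM) $R$-module. The NCCR is \emph{splitting} (or \emph{toric}) if $M$ is a direct sum of modules of rank one.
\end{definition}

Van den Bergh conjectured that every Gorenstein toric ring has an NCCR \cite[Conjecture~3.7]{VdB3}. This is known in dimension three \cite{Bro,IU}, for class groups of rank one \cite{VdB2,Tom,MS}, and when the fibres of a stacky crepant resolution have dimension at most one \cite{SV2}. It is also known for Segre products of polynomial rings, for some Hibi rings, and for related families \cite{HiN,Nak,HaN}.

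The main general result for class groups of arbitrary rank is stated in terms of weights. Let $\Cl(R)\cong\ZZ^r$, and let $\beta_1,\dots,\beta_n\in\ZZ^r$ be the classes of the torus invariant prime divisors. For a line $\ell\subset\RR^r$ through the origin, put
\[
\beta_\ell\coloneqq\sum_{\beta_i\in\ell}\beta_i .
\]
We call $\ell$ \emph{unbalanced} if $\beta_\ell\neq0$. The ring $R$ is \emph{quasi-symmetric} if no line is unbalanced.

\begin{theorem}[see \cite{SV1}]
\label{thm_SV}
A quasi-symmetric toric ring has a splitting NCCR.
\end{theorem}

The weights of a Gorenstein ring sum to zero, so one that is not quasi-symmetric has at least three unbalanced lines. With three lines, two different things already happen. The Hibi rings with class group $\ZZ^2$ have their weights on at most three lines, and Nakajima \cite{Nak} found splitting NCCRs for all the Gorenstein ones. On the other hand, the ring with weights
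\begin{equation}
\label{eq_SVexample}
(3,0),\ (-1,0),\ (0,3),\ (0,-1),\ (1,1),\ (-3,-3)
\end{equation}
has an NCCR but no splitting one \cite{SV1,SV2}. This led Nakajima to ask which Gorenstein toric rings with class group $\ZZ^2$ have a splitting NCCR.

Our first result extends the existence statement of Theorem~\ref{thm_SV} in every rank. It puts no restriction on the balanced lines, on the multiplicities, or on the lengths of the weights.

\begin{theorem}[see Theorem~\ref{thm_main} and Corollary~\ref{cor_three}]
\label{intro_existence}
Let $R$ be a Gorenstein toric ring with $\Cl(R)\cong\ZZ^r$. If $R$ has exactly three unbalanced lines, or exactly four and they lie in a plane, then $R$ has an NCCR.
\end{theorem}

Theorem~\ref{thm_main} allows any number of coplanar unbalanced lines, provided that certain partial sums change sign at most once.

Our second result is a converse to Theorem~\ref{thm_SV}. Following \cite{SV3}, a finite set $\calB\subset\ZZ^r\setminus\{0\}$ is \emph{weakly symmetric} if every line through the origin that meets $\calB$ does so on both sides of the origin.

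\begin{theorem}[see Theorem~\ref{thm_obstruction} and Proposition~\ref{prop_rank}]
\label{intro_obstruction}
For each weakly symmetric set $\calB\subset\ZZ^r\setminus\{0\}$ there is a constant $C$ with the following property. Let $R$ be a Gorenstein toric ring whose set of weights is $\calB$, with any multiplicities, and suppose that $\|\beta_\ell\|>C$ for some line $\ell$.
\begin{enumerate}[\rm (a)]
\item $R$ has no splitting NCCR.
\item If every weight occurs at least $N\ge3$ times, then no direct sum of modules of rank at most $N-2$ gives an NCCR of $R$.
\end{enumerate}
\end{theorem}

Thus the absence of a splitting NCCR in \eqref{eq_SVexample} is typical.

\begin{corollary}
\label{intro_cor}
Let $r\ge2$.
\begin{enumerate}[\rm (a)]
\item For every $\rho$ there is a Gorenstein toric ring with class group $\ZZ^r$ which has an NCCR, but none given by a direct sum of modules of rank at most $\rho$.
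\item Fix $L\ge1$, and consider the sequences $(\beta_1,\dots,\beta_n)$ of non-zero vectors in $[-L,L]^r\cap\ZZ^r$ with sum zero. There is $c>0$ such that all but a fraction $O(n^{-1/2})$ of them define a Gorenstein toric ring with class group $\ZZ^r$ for which no direct sum of modules of rank at most $cn$ gives an NCCR.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[\rm (a)]
\item Van den Bergh's conjecture is not settled here. In particular, we do not decide whether the rings in Corollary~\ref{intro_cor}(b) have NCCRs. We only show that a proof of the conjecture must produce indecomposable modules of arbitrarily large rank.
\item Weak symmetry cannot be dropped from Theorem~\ref{intro_obstruction}. The weights $(1,0)$, $(0,1)$, $(-1,-1)$, each taken $N\geq2$ times, give a splitting NCCR for every $N$ \cite{HiN,Nak}.
\end{enumerate}
\end{remark}

By Corollary~\ref{intro_cor}(a), Theorem~\ref{intro_existence} cannot be proved by choosing a set of divisorial ideals. Instead we construct a silting object on a stacky crepant resolution, and duality makes it tilting. We first divide by a subtorus of corank one for which the weights become quasi-symmetric, so that \cite{SV1,HLS} apply. The remaining quotient is described by a window category in the sense of \cite{HL,BFK}. The two new steps are as follows. We show that the weights of a complex at the fixed loci detect whether its minimal resolution lies in a certain polytope. We then enlarge the polytope one layer at a time, and show that each layer adds to the window either nothing or a Verdier quotient with a silting object. Silting reduction \cite{AI,IY} glues the layers. Cylindrical regions of weights were used earlier in \cite{HLK} to construct exceptional collections on rank two quotients.

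For Theorem~\ref{intro_obstruction} we use local cohomology, as in \cite{Sta,VdB1}, to bound the widths of a set of characters giving an NCCR. We then exhibit a non-zero sheaf that is orthogonal to all of those characters.

The paper is organized as follows. Section~\ref{sec_prelim} collects facts on toric rings, windows and silting objects. Theorem~\ref{intro_existence} is proved in Section~\ref{sec_existence}. Theorem~\ref{intro_obstruction} and Corollary~\ref{intro_cor} are proved in Section~\ref{sec_obstruction}.

\subsection*{Notation and Conventions}
The field $\kk$ is algebraically closed of characteristic zero. Toric rings have no non-constant units. We assume that no weight is zero, since a zero weight only adds a polynomial variable to $R$. We write $\Db$ for the bounded derived category of coherent sheaves, and $\thick$ for the thick subcategory generated by a set of objects. Restrictions of complexes are derived.

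\section{Preliminaries}
\label{sec_prelim}

\subsection{Preliminaries on toric rings}

Let $X=\ZZ^r$ and $X_\RR=X\otimes\RR$, and let $G$ be the torus with character group $X$. We grade $S=\kk[z_1,\dots,z_n]$ by $\deg z_i=\beta_i\in X$, so that $G$ acts on $V=\Spec S$. Every toric ring with class group $X$ has the form $R=S_0$ for a \emph{generic} action. This means that, outside a closed subset of codimension at least two, all orbits are closed and all stabilizers are trivial (see \cite{SV1,SV2}). In particular, the weights generate $X$, and every open half-space bounded by a linear hyperplane contains at least two of them. The rank one reflexive $R$-modules are the $S_\chi$ with $\chi\in X$, and $R$ is Gorenstein if and only if $\sum_i\beta_i=0$. \emph{From now on the action is generic and $\sum_i\beta_i=0$.}

Let $P_\chi$ be the free $S$-module with one generator in degree $\chi$. For $v\in V$, let $C(v)\subset X_\RR$ be the cone spanned by the $\beta_i$ with $z_i(v)\ne0$. A rational $\theta\in X_\RR$ is \emph{generic} if it lies in no proper subspace spanned by weights. For such $\theta$ put
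\[
V^{ss}(\theta)=\{v\in V\mid\theta\in C(v)\},\qquad Y_\theta=[V^{ss}(\theta)/G].
\]
This is a smooth Deligne--Mumford stack with trivial canonical bundle. The map $Y_\theta\to\Spec R$ is proper and crepant, and it is an isomorphism over an open set whose complement has codimension at least two \cite[Section~4]{SV2}. Hence, for $E,E'\in\Db(Y_\theta)$, the complex $\RHom(E,E')$ has finitely generated total cohomology over $R$. Grothendieck duality gives
\begin{equation}
\label{eq_duality}
\RHom_R(\RHom(E,E'),R)\cong\RHom(E',E).
\end{equation}
The line bundles $P_\chi$ generate $\Db(Y_\theta)$ as a thick subcategory.

\subsection{Preliminaries on windows}

For a rational linear form $\lambda$ on $X_\RR$ put
\[
\eta_\lambda=\sum_i\max(\lambda(\beta_i),0).
\]
Since the weights sum to zero, $\eta_\lambda=\eta_{-\lambda}=\frac12\sum_i|\lambda(\beta_i)|$. Let $V^\lambda$ be the subspace defined by $z_i=0$ for $\lambda(\beta_i)\neq0$, and let $v\mapsto v^\lambda$ be the coordinate projection onto it. Let $V^{\lambda\le0}$ be the subspace defined by $z_i=0$ for $\lambda(\beta_i)>0$.

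Let $U\subset V$ be open and invariant. A \emph{Kempf--Ness (= KN) stratum} of $U$ for $\lambda$ is a closed subset of $U$ of the form
\[
\{v\in V^{\lambda\le0}\mid v^\lambda\in Z\},\qquad Z=U\cap V^\lambda .
\]
A \emph{KN stratification} is a sequence of subsets, each of which is a KN stratum in the complement of the preceding ones. The restriction of an equivariant complex to $Z$ decomposes according to the values of $\lambda$. We call the values that occur its \emph{$\lambda$-weights along $Z$}. They are rational, and $P_\chi$ has weight $\lambda(\chi)$.

We use the extra grading of $S$ by total degree. Put $\widetilde G=G\times\kk^\times$, and write $(j)$ for the shift in the extra grading.

\begin{theorem}[{see \cite[Theorem~2.10 and Lemma~2.9]{HL}}]
\label{thm_window}
Let $N\subset U$ be a closed subset with a KN stratification with data $(\lambda_k,Z_k)$, and let $w_k\in\RR$. Let $\calG\subset\Db([U/\widetilde G])$ consist of the complexes whose $\lambda_k$-weights along $Z_k$ lie in $[w_k,w_k+\eta_{\lambda_k})$ for all $k$. Then restriction $\calG\to\Db([(U\setminus N)/\widetilde G])$ is an equivalence. Moreover, there is a semi-orthogonal decomposition
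\[
\Db([U/\widetilde G])=\langle\calN_{<},\ \calG,\ \calN_{\ge}\rangle .
\]
Here $\calN_<$ and $\calN_\ge$ consist of the complexes supported on $N$ whose weights are $<w_k+\eta_{\lambda_k}$ and $\ge w_k$, respectively.
\end{theorem}

The theorem holds for any representation of any torus, whether or not the weights sum to zero. We need two comments on it.

\begin{remark}
\label{rem_window}
\begin{enumerate}[\rm (a)]
\item Let $\Phi$ be the projection onto $\calG$. Suppose that $F$ satisfies all the upper bounds. Then so does its component in $\calN_\ge$. This component therefore lies in $\calG$ and is supported on $N$, so it is zero. We obtain a natural morphism $\Phi F\to F$ whose cone is supported on $N$. In the same way, if $F$ satisfies all the lower bounds, there is a natural morphism $F\to\Phi F$ whose cone is supported on $N$.
\item A rational inner product on $X_\RR$ determines a KN stratification of $V\setminus V^{ss}(\theta)$ \cite[Section~2.1]{HL}. The linear form attached to an unstable point $v$ is the inner product with $\theta-\theta_v$, where $\theta_v$ is the point of $C(v)$ nearest to $\theta$. The vector $\theta-\theta_v$ is the orthogonal projection of $\theta$ onto $E^\perp$, for some subspace $E$ spanned by weights.
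\end{enumerate}
\end{remark}

For quasi-symmetric representations there is a window generated by line bundles. The following result builds on \cite{SV1}.

\begin{theorem}[{see \cite[Theorem~3.2]{HLS}}]
\label{thm_magic}
Consider a quasi-symmetric representation of a torus whose weights $\gamma_i$ span the character space. Let $\nabla$ be a translate of $\sum_i[0,\frac12\gamma_i]$ with no lattice point on its boundary. Then, for every generic stability parameter, restriction is an equivalence from $\thick\{P_\chi\mid\chi\in\nabla\}$ to the derived category of the quotient stack of the semistable locus.
\end{theorem}

\subsection{Preliminaries on silting objects}

Let $\calT$ be a thick subcategory of $\Db([V/\widetilde G])$ that is stable under the shifts $(j)$, or a Verdier quotient of two such subcategories. For $T\in\calT$ put $\langle T\rangle=\thick\{T(j)\mid j\in\ZZ\}$. We call $T$ \emph{silting} if $\langle T\rangle=\calT$ and $\Hom(T,T(j)[i])=0$ for all $j$ and all $i>0$.

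\begin{lemma}
\label{lem_reduction}
Let $\calT'\subset\calT$ be thick subcategories of $\Db([V/\widetilde G])$, stable under the shifts $(j)$, and let $T'$ be a silting object of $\calT'$.
\begin{enumerate}[\rm (a)]
\item If $T'\oplus T''$ is silting in $\calT$, then $T''$ is silting in $\calT/\calT'$.
\item If $\calT/\calT'$ has a silting object, then so does $\calT$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $E,E'\in\calT$ the $R$-module $\bigoplus_{i,j}\Hom(E,E'(j)[i])$ is finitely generated. So the presilting subcategory $\add\{T'(j)\}$ is functorially finite, and its extensions with any fixed object vanish in large degrees, in both directions. Under these conditions, \cite[Theorem~3.7]{IY} says that the quotient functor gives a bijection from the silting subcategories of $\calT$ containing $\add\{T'(j)\}$ to the silting subcategories of $\calT/\calT'$. This proves (a).

The bijection commutes with the shifts $(j)$. So in (b) we get a silting subcategory of $\calT$ that is stable under them. Up to these shifts, $\calT$ is generated by finitely many objects. Hence a finite direct sum of objects of that subcategory is silting.
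\end{proof}

The next lemma is the duality argument of Van den Bergh (see \cite[Section~4]{SV2}), applied to a complex.

\begin{lemma}
\label{lem_NCCR}
If $\Db([V^{ss}(\theta)/\widetilde G])$ has a silting object for some generic $\theta$, then $R$ has an NCCR.
\end{lemma}

\begin{proof}
Forget the extra grading. We obtain $T\in\Db(Y_\theta)$ such that $\thick T$ contains all $P_\chi$, and hence equals $\Db(Y_\theta)$. The complex $A=\RHom(T,T)$ has no positive cohomology. By \eqref{eq_duality} we have $A\cong\RHom_R(A,R)$, so $A$ has no negative cohomology either. The same isomorphism then shows that $A$ is an MCM module.

Since $Y_\theta$ is smooth, the structure sheaf of its diagonal is perfect, and so lies in $\thick(T^\vee\boxtimes T)$. Thus $A$ is a perfect $A$-bimodule, and $A$ has finite global dimension.

Let $O\subset\Spec R$ be an open set over which $Y_\theta\to\Spec R$ is an isomorphism, with complement of codimension at least two. On $O$ the complex $T^\vee\otimes T$ is concentrated in degree zero. So the minimal free resolution of $T$ at each point has a single term, and $T|_O$ is a shift of a non-zero vector bundle. The sections of this bundle form a reflexive module $M$. The reflexive algebras $A$ and $\End_R(M)$ agree on $O$, so they are isomorphic.
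\end{proof}

\section{NCCRs for toric rings with coplanar unbalanced lines}
\label{sec_existence}

Let $\Pi\subset X_\RR$ be a rational plane through the origin, and let $(x,y)$ be rational linear coordinates on $\Pi$ such that $x(\beta_i)\neq0$ for every weight in $\Pi$. For these weights put $s_i=y(\beta_i)/x(\beta_i)$, and define the step function
\[
d(s)=\sum_{\beta_i\in\Pi,\ s_i\le s}x(\beta_i)\qquad(s\in\RR).
\]
It jumps exactly at the slopes of the unbalanced lines in $\Pi$. Here is the main theorem of this section.

\begin{theorem}
\label{thm_main}
Let $R$ be a Gorenstein toric ring with $\Cl(R)\cong\ZZ^r$. Suppose that all unbalanced lines lie in a plane $\Pi$, and that $d$ changes sign at most once for some choice of $(x,y)$. Then $R$ has an NCCR.
\end{theorem}

\begin{corollary}
\label{cor_three}
If $R$ has exactly three unbalanced lines, or exactly four and they lie in a plane, then $R$ has an NCCR.
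\end{corollary}

\begin{proof}
Three unbalanced lines are coplanar because $\sum_\ell\beta_\ell=0$. In this case $d$ has at most two non-zero values, so it changes sign at most once.

With four lines, $d$ can change sign twice only if its four jumps alternate in sign. In that case we may assume that the signs are $+,-,+,-$. Replace $(x,y)$ by $(y-sx,-x)$, where $s$ is a general rational number between the first two jumps. The signs of the new jumps are $-,+,-,-$, and these do not alternate.
\end{proof}

The rest of this section proves Theorem~\ref{thm_main}. The weights in $\Pi$ sum to zero. So replacing $x$ by $-x$ replaces $d(s)$ by $d(-s)$ away from the jumps. We may therefore assume that, for some $s_*\in\RR$,
\begin{equation}
\label{eq_sign}
d(s)\le0\ \text{ for } s<s_*,\qquad d(s)\ge0\ \text{ for } s>s_*.
\end{equation}

\subsection{The polytope and the stratification}

Let $\nu=(0,1)\in\Pi$. We denote images in $\overline X_\RR=X_\RR/\RR\nu$ by a bar. This is the real character space of a subtorus $G'\subset G$ of corank one. The weights $\bar\beta_i$ are quasi-symmetric: the lines outside $\Pi$ are balanced, and the weights in $\Pi$ map to a single line and sum to zero. Let $\bar e$ be the image of $(1,0)\in\Pi$.

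Let $\Lambda_0$ be the finite set of linear forms $\lambda$ with $\lambda(\nu)=1$ whose kernel is spanned by weights. For $\lambda\in\Lambda_0$ define $s(\lambda)$ by $\lambda|_\Pi=y-s(\lambda)x$.

\begin{settings}
\label{set_theta}
Fix a rational inner product on $\overline X_\RR$. Choose a rational $s^*>s_*$ such that no $s(\lambda)$ lies in $(s_*,s^*]$. Choose a general rational $\theta\in X_\RR$ so close to $(1,s^*)\in\Pi$ that the following hold.
\begin{enumerate}[\rm (i)]
\item $\theta$ is generic for $G$, and $\bar\theta$ is generic for $G'$. The numbers $\lambda(\theta)$ for $\lambda\in\Lambda_0$ are distinct.
\item For $\lambda,\lambda'\in\Lambda_0$, if $s(\lambda)<s(\lambda')$ then $\lambda(\theta)>\lambda'(\theta)$. Also, $\lambda(\theta)>0$ if and only if $s(\lambda)\le s_*$.
\item For each subspace $E\subset\overline X_\RR$ spanned by some $\bar\beta_i$, the projection of $\bar\theta$ onto $E^\perp$ has non-negative inner product with $\bar e$.
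\end{enumerate}
Condition (ii) is possible because $\lambda(1,s^*)=s^*-s(\lambda)$. In (iii) the inner product is zero if $\bar e\in E$, and otherwise it is positive for $\bar\theta$ near $\bar e$.
\end{settings}

Let $U\subset V$ be the $\bar\theta$-semistable locus for $G'$. It contains $V^{ss}(\theta)$. Put
\[
Z_\lambda=U\cap V^\lambda,\qquad \Lambda=\{\lambda\in\Lambda_0\mid Z_\lambda\neq\emptyset\},\qquad \Lambda^\pm=\{\lambda\in\Lambda\mid\pm\lambda(\theta)>0\}.
\]
For $\lambda\in\Lambda^\pm$ put $N_\lambda=\{v\in V^{\pm\lambda\le0}\mid v^\lambda\in Z_\lambda\}$. We call a subset of $\Lambda^+$ or of $\Lambda^-$ \emph{outer} if, together with $\lambda$, it contains every $\lambda'$ of the same sign with $|\lambda'(\theta)|>|\lambda(\theta)|$.

\begin{lemma}
\label{lem_strata}
The sets $N_\lambda$ are disjoint, and they form a KN stratification of $U\setminus V^{ss}(\theta)$ with data $(\pm\lambda,Z_\lambda)$. If $\Sigma$ is outer, then the $N_\lambda$ with $\lambda\in\Sigma$ form a KN stratification of a closed subset of $U$.
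\end{lemma}

\begin{proof}
For $v\in U$, the set $J(v)=\{c\in\RR\mid\theta+c\nu\in C(v)\}$ is a non-empty closed interval. It can only shrink when $v$ specializes, and $v\in V^{ss}(\theta)$ if and only if $0\in J(v)$.

Suppose that $J(v)$ has a maximum $c$. By linear programming duality there is $\lambda$ with $\lambda(\nu)=1$, $\lambda\le0$ on $C(v)$, and $c=-\lambda(\theta)$. Then $\theta+c\nu\in C(v^\lambda)$, so $v^\lambda\in U$. Since $\bar\theta$ is generic, the weights in $C(v^\lambda)$ span $\ker\lambda$, and so $\lambda\in\Lambda$. Conversely, if $\lambda\in\Lambda$, $v\in V^{\lambda\le0}$ and $v^\lambda\in Z_\lambda$, then $\max J(v)=-\lambda(\theta)$.

Hence $N_\lambda$ is the set where $\max J(v)=-\lambda(\theta)$ if $\lambda\in\Lambda^+$. In the same way, it is the set where $\min J(v)=-\lambda(\theta)$ if $\lambda\in\Lambda^-$. The conditions $\max J(v)\le c$ and $\min J(v)\ge c$ are closed. All the assertions follow by ordering the strata by decreasing $|\lambda(\theta)|$.
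\end{proof}

Next choose $\delta\in X_\RR$ on which every non-zero rational linear form is irrational, and put
\[
Q=\delta+\sum_{\beta_i\notin\Pi}[0,\tfrac12\beta_i]+\sum_{\beta_i\in\Pi,\ x(\beta_i)>0}[0,\beta_i].
\]
Its image $\overline Q$ is a translate of $\sum_i[0,\frac12\bar\beta_i]$ with no lattice point on its boundary.

\begin{lemma}
\label{lem_tube}
Restriction identifies $\calD\coloneqq\Db([U/\widetilde G])$ with the homotopy category of bounded complexes whose terms are finite direct sums of modules $P_\chi(j)$ with $\bar\chi\in\overline Q$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm_magic} to $G'$. Full faithfulness for $\widetilde G$ follows by taking weight spaces for $\widetilde G/G'$. Suppose that a quasi-coherent complex on $[U/\widetilde G]$ is right orthogonal to all these $P_\chi(j)$. Its pull-back to $[U/G']$ is then orthogonal to a generator, so it is zero. Hence these $P_\chi(j)$ generate $\calD$ as a thick subcategory. Finally, the homotopy category in the statement is closed under direct summands, by the uniqueness of minimal free resolutions.
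\end{proof}

So each $F\in\calD$ has a unique minimal representative of this form. Let $\Deg F\subset X$ be the finite set of $\chi$ that occur in it.

For $\lambda\in\Lambda_0$, let $[p_\lambda,q_\lambda]$ be the interval $\lambda(Q)$. Its length exceeds $\eta_\lambda$ by
\begin{equation}
\label{eq_excess}
q_\lambda-p_\lambda-\eta_\lambda=\varepsilon(s(\lambda)),\qquad\text{where}\quad \varepsilon(s)=\frac12\sum_{\beta_i\in\Pi}x(\beta_i)\,|s-s_i| .
\end{equation}
We write $\varepsilon_\lambda=\varepsilon(s(\lambda))$. Away from the $s_i$ we have $\varepsilon'(s)=d(s)$. By \eqref{eq_sign}, $\varepsilon$ is non-increasing for $s\le s_*$ and non-decreasing for $s\ge s_*$. With Settings~\ref{set_theta}(ii) this gives the following, which is the only use of the sign condition.

\begin{lemma}
\label{lem_outer}
For every $t\in\RR$, the sets $\Sigma_t^\pm=\{\lambda\in\Lambda^\pm\mid\varepsilon_\lambda>t\}$ are outer. \qed
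\end{lemma}

Let $\calG\subset\calD$ consist of the complexes whose $\lambda$-weights along $Z_\lambda$ lie in
\begin{equation}
\label{eq_window}
[p_\lambda+\varepsilon_\lambda,\ q_\lambda]
\end{equation}
for all $\lambda\in\Lambda$. This interval has length $\eta_\lambda=\eta_{-\lambda}$ and irrational endpoints. So it defines a window for $\lambda$ as well as for $-\lambda$. By Theorem~\ref{thm_window} and Lemma~\ref{lem_strata},
\begin{equation}
\label{eq_G}
\calG\cong\Db([V^{ss}(\theta)/\widetilde G]).
\end{equation}

\subsection{Reading the minimal resolution from the weights}

Put $Q^+=Q+\RR_{\ge0}\nu$ and $Q^-=Q-\RR_{\ge0}\nu$. The \emph{lower boundary} of $Q^++t\nu$ is the union of its facets that are not parallel to $\nu$. Each such facet has an equation $\mu=p_\mu+t$ with $\mu\in\Lambda_0$.

If this facet contains a lattice point, then $\mu(\delta)+t\in\QQ$. By the choice of $\delta$, this happens for at most one $\mu$ when $t$ is fixed. No lattice point lies over the boundary of $\overline Q$. Therefore \emph{all lattice points on the lower boundary of $Q^++t\nu$ lie in the relative interior of one facet}. The same holds for the upper boundary of $Q^-+t\nu$.

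\begin{lemma}
\label{lem_touch}
Let $F\in\calD$. Suppose that $\Deg F$ is contained in $Q^++t\nu$ and meets its lower boundary, in the facet given by $\mu$. Then $\mu\in\Lambda$, and $p_\mu+t$ is a $\mu$-weight of $F$ along $Z_\mu$. The same holds for the upper boundary of $Q^-+t\nu$, with the weight $q_\mu+t$.
\end{lemma}

\begin{proof}
The two cases are alike, and we treat the first. Restrict the minimal complex of $F$ to $V^\mu$, and let $F'$ be the direct summand of weight $p_\mu+t$. It is a non-zero minimal complex of free $\kk[V^\mu]$-modules, so it is not acyclic. We must show that $F'|_{Z_\mu}\neq0$.

Regard $F'$ as a $G'$-equivariant complex. The degrees of its generators lie in the interior of the image of the facet. This image is a full-dimensional polytope in $\overline X_\RR$, and it is a translate of
\[
\sum_{\beta_i\notin\Pi,\ \mu(\beta_i)=0}[0,\tfrac12\bar\beta_i]+\sum_{\beta_i\in\Pi,\ x(\beta_i)>0,\ \mu(\beta_i)=0}[0,\bar\beta_i].
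\]

The set $Z_\mu$ is the $\bar\theta$-semistable locus of the $G'$-representation $V^\mu$. Let $\kappa$ be the linear form of one of its KN strata. By Remark~\ref{rem_window}(b) and Settings~\ref{set_theta}(iii) we have $\kappa(\bar e)\ge0$. For $\beta_i\in\Pi$ we have $\bar\beta_i=x(\beta_i)\bar e$, and the lines outside $\Pi$ are balanced. So the width of the polytope with respect to $\kappa$ is
\[
\sum_{\mu(\beta_i)=0}\max(\kappa(\bar\beta_i),0).
\]
This is exactly the number $\eta_\kappa$ for the representation $V^\mu$. Hence $F'$ lies in a window category for $Z_\mu\subset V^\mu$. Restriction to $Z_\mu$ is faithful on that category by Theorem~\ref{thm_window}, so $F'|_{Z_\mu}\ne0$.
\end{proof}

For $t\in\RR$ put
\[
Q_t=(Q^++t\nu)\cap Q^-,\qquad \calP_t=\{F\in\calD\mid\Deg F\subset Q_t\}.
\]
The polytope $Q_t$ is empty for $t\gg0$ and grows as $t$ decreases. The category $\calP_t$ is thick, and $\bigoplus_{\chi\in Q_t\cap X}P_\chi$ is a silting object in it.

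\begin{proposition}
\label{prop_weights}
An object $F\in\calD$ lies in $\calP_t$ if and only if its $\lambda$-weights along $Z_\lambda$ lie in $[p_\lambda+t,q_\lambda]$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Suppose that $\Deg F\not\subset Q^++t\nu$. Let $t'$ be maximal with $\Deg F\subset Q^++t'\nu$, so that $t'<t$. By Lemma~\ref{lem_touch}, $F$ has a weight $p_\mu+t'<p_\mu+t$ for some $\mu\in\Lambda$. In the same way, if $\Deg F\not\subset Q^-$, then $F$ has a weight greater than $q_\mu$ for some $\mu\in\Lambda$.
\end{proof}

\subsection{Construction of the silting object}

We filter the window by the thick subcategories $\calC_t=\calG\cap\calP_t$.

Suppose that $Q_t$ contains a lattice point on the lower boundary of $Q^++t\nu$, in the facet given by $\mu$. Lemma~\ref{lem_touch}, applied to the corresponding $P_\chi$, shows that $\mu\in\Lambda$. Put $\calP'=\calP_{t'}$ and $\calC'=\calC_{t'}$, where $t'$ is slightly larger than $t$. By Lemma~\ref{lem_touch} again,
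\begin{equation}
\label{eq_Pprime}
\calP'=\{F\in\calP_t\mid p_\mu+t\text{ is not a $\mu$-weight of $F$ along }Z_\mu\}.
\end{equation}

\begin{proposition}
\label{prop_layer}
\begin{enumerate}[\rm (a)]
\item If $t<\varepsilon_\mu$, then $\calC_t=\calC'$.
\item If $t\ge\varepsilon_\mu$, then the inclusion induces an equivalence $\calC_t/\calC'\cong\calP_t/\calP'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The number $p_\mu+t$ lies outside the interval \eqref{eq_window} for $\mu$. So $\calC_t\subset\calP'$ by \eqref{eq_Pprime}.

(b) By Lemmas~\ref{lem_strata} and \ref{lem_outer}, the sets $N^\pm=\bigcup_{\lambda\in\Sigma_t^\pm}N_\lambda$ are closed in $U$ and have KN stratifications. They are disjoint. Neither meets $Z_\mu$, because $\varepsilon_\mu\le t$. Apply Theorem~\ref{thm_window} to $N^+$ and to $N^-$ separately, with the intervals \eqref{eq_window}. Let $\Phi^\pm\colon\calD\to\calD$ be the projections onto the two window categories.

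Let $F\in\calP_t$. For $\lambda\in\Sigma_t^\pm$, the $\lambda$-weights of $\Phi^\pm F$ lie in
\[
[p_\lambda+\varepsilon_\lambda,q_\lambda]\subset[p_\lambda+t,q_\lambda].
\]
For every other $\lambda\in\Lambda$, the complexes $\Phi^\pm F$ and $F$ agree near $Z_\lambda$. So Proposition~\ref{prop_weights} gives $\Phi^\pm F\in\calP_t$.

All $\lambda$-weights of $F$ are smaller than $q_\lambda$. This is the upper bound of the window for $\lambda\in\Sigma_t^+$, and the lower bound of the window for $-\lambda$ when $\lambda\in\Sigma_t^-$. By Remark~\ref{rem_window}(a) there are natural morphisms
\[
\Phi^+F\longrightarrow F\longrightarrow\Phi^-F,
\]
whose cones are supported on $N^+$ and $N^-$, respectively. Both cones lie in $\calP_t$ and vanish along $Z_\mu$. By \eqref{eq_Pprime} they lie in $\calP'$. Hence $\Phi^\pm$ preserves $\calP'$, and it induces a functor on $\calP_t/\calP'$ that is isomorphic to the identity.

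Now put $\Phi=\Phi^-\Phi^+$. For $F\in\calP_t$, the weights of $\Phi F$ lie in \eqref{eq_window} when $\varepsilon_\lambda>t$, by construction. They also do when $\varepsilon_\lambda\le t$, because $\Phi F\in\calP_t$. So $\Phi$ maps $\calP_t$ to $\calC_t$ and $\calP'$ to $\calC'$. On $\calC_t$ it is isomorphic to the identity. Thus $\Phi$ induces a quasi-inverse of $\calC_t/\calC'\to\calP_t/\calP'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We have $\calC_t=0$ for $t\gg0$. By Proposition~\ref{prop_weights} we have $\calC_{t_0}=\calG$ for $t_0=\min_{\lambda\in\Lambda}\varepsilon_\lambda$. The polytope $Q_{t_0}$ contains finitely many lattice points. So $\calP_t$ changes finitely many times as $t$ decreases to $t_0$.

We show by induction along these changes that $\calC_t$ has a silting object. Suppose that $\calC'$ has one. In case (a) of Proposition~\ref{prop_layer} there is nothing to prove. In case (b), the category $\calC_t/\calC'\cong\calP_t/\calP'$ has a silting object by Lemma~\ref{lem_reduction}(a). Then $\calC_t$ has one by Lemma~\ref{lem_reduction}(b). That lemma applies because $\calD$ is a thick subcategory of $\Db([V/\widetilde G])$ by Lemma~\ref{lem_tube}.

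Hence $\calG$ has a silting object. By \eqref{eq_G} and Lemma~\ref{lem_NCCR}, $R$ has an NCCR.
\end{proof}

\begin{example}
Take the weights \eqref{eq_SVexample}, with $x(c_1,c_2)=-c_1-c_2$ and $y(c_1,c_2)=c_1-c_2$. The three lines have slopes $-1,0,1$, and the jumps of $d$ are $-2,4,-2$. So \eqref{eq_sign} holds, $\varepsilon(\pm1)=0$ and $\varepsilon(0)=-2$.

The hexagon $Q=Q_0$ has sides $(-1,0)$, $(-3,-3)$, $(0,-1)$. It contains $7$ lattice points, and $\calC_0=\calP_0$. As $t$ decreases from $0$ to $-2$, the layers on the two short lower sides fall under Proposition~\ref{prop_layer}(a). The long lower side contributes two layers of $3$ points, which fall under (b). The total $7+6=13$ agrees with the number of summands found in \cite{SV2}.

Theorem~\ref{thm_main} still applies after embedding these weights in $\ZZ^r$ and adding any quasi-symmetric family of weights that keeps the action generic.
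\end{example}

\section{Splitting NCCRs for weakly symmetric toric rings}
\label{sec_obstruction}

In this section the set $\calB=\{\beta_1,\dots,\beta_n\}$ is weakly symmetric. A quantity is \emph{bounded} if it has a bound that depends only on $\calB$, and not on the multiplicities. A \emph{flat} is a subspace $E\subset X_\RR$ spanned by weights. By weak symmetry, each flat is the cone spanned by the weights it contains. We put $\beta_E=\sum_{\beta_i\in E}\beta_i$.

\begin{theorem}
\label{thm_obstruction}
If $R$ has a splitting NCCR, then $\beta_\ell$ is bounded for every line $\ell$.
\end{theorem}

We may assume that $r\ge2$. In the next two subsections, $\calL\subset X$ is a finite set such that $\bigoplus_{\chi\in\calL}S_{-\chi}$ gives an NCCR, which we call $A$. Then $S_\psi$ is MCM for all $\psi\in\calL-\calL$.

\subsection{Rank one MCM modules}

Let $\mu$ be a linear form. We say that $u\in\ZZ^n$ has \emph{type $\mu$} if $u_i<0$ whenever $\mu(\beta_i)>0$, and $u_i\ge0$ whenever $\mu(\beta_i)<0$. The \emph{degree} of $u$ is $\sum_iu_i\beta_i$. The next lemma is a special case of the computations in \cite{Sta,VdB1}.

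\begin{lemma}
\label{lem_MCM}
Let $S_\psi$ be MCM, and let $\mu\ne0$ be a linear form.
\begin{enumerate}[\rm (a)]
\item No vector of type $\mu$ has degree $\psi$.
\item $\mu(\psi)\ge-\eta_\mu-C_\mu$, where $C_\mu$ depends only on $\calB$ and $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\mu$ is a positive combination of the extremal rays of its closed cell in the arrangement of hyperplanes $\beta_i^\perp$. A vector of type $\mu$ has type $\lambda$ for each such ray $\lambda$, and $\eta$ is linear on the cell. So we may assume that $H=\ker\mu$ is a flat.

Let $f\in R$ be a monomial that involves exactly the variables with weight in $H$. Let $I_+$ and $I_-$ be the ideals of $S_f$ generated by the variables with $\mu(\beta_i)>0$ and with $\mu(\beta_i)<0$. Let $n_+,n_-\ge2$ be the numbers of these variables. The ideal $I=I_+\cap R_f$ has height $n_++n_--1$, and the radical of $IS_f$ is $I_+\cap I_-$. By the Mayer--Vietoris sequence, $H^{n_+}_{I_+}(S_f)$ embeds in $H^{n_+}_I(S_f)$. The latter vanishes in degree $\psi$, because $S_\psi$ is MCM and $n_+$ is less than the height of $I$. The module $H^{n_+}_{I_+}(S_f)$ has a basis of monomials whose exponents are exactly the vectors of type $\mu$. This proves (a).

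Let $X'$ be the quotient of $X$ by the subgroup generated by the weights in $H$. It has rank one. Let $\Gamma\subset X'$ be the monoid generated by the $-\beta_i$ with $\mu(\beta_i)>0$ and the $\beta_i$ with $\mu(\beta_i)<0$. It depends only on $\calB$ and $\mu$, and it generates $X'$ as a group. So it contains every element with $\mu<-C_\mu$, for a suitable $C_\mu$. The degrees of the vectors of type $\mu$ form the preimage of $\Gamma-\sum_{\mu(\beta_i)>0}\beta_i$. Hence (b) follows from (a).
\end{proof}

In particular, for every $\mu\neq0$,
\begin{equation}
\label{eq_width}
\max\mu(\calL)-\min\mu(\calL)\le\eta_\mu+C_\mu .
\end{equation}

\begin{lemma}
\label{lem_generate}
For every generic $\theta$, the bundle $T=\bigoplus_{\chi\in\calL}P_\chi$ satisfies $\thick T=\Db(Y_\theta)$.
\end{lemma}

\begin{proof}
Stratify $V\setminus V^{ss}(\theta)$ as in Remark~\ref{rem_window}(b). The local cohomology of $\calO$ along a stratum with data $(\mu,Z)$ is the tensor product of three factors:
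\begin{itemize}
\item the cohomology $H^*(Z,\calO_Z)$;
\item the polynomial ring in the variables with $\mu(\beta_i)<0$;
\item the top local cohomology of the polynomial ring in the variables with $\mu(\beta_i)>0$.
\end{itemize}
So all its $\ZZ^n$-degrees have type $\mu$. By Lemma~\ref{lem_MCM}(a) it vanishes in the degrees $\calL-\calL$. Hence $\RHom_{Y_\theta}(T,T)=A$.

Let $E$ be a line bundle on $Y_\theta$. Since $A$ has finite global dimension, $\RHom(T,E)$ is a perfect complex of $A$-modules. So there is a triangle $E'\to E\to E''$ with $E'\in\thick T$ and $\RHom(T,E'')=0$. By \eqref{eq_duality} also $\RHom(E'',T)=0$, and the triangle splits. But $\End(E)=R$ is a domain and $\Hom(T,E)\ne0$. Therefore $E=E'$. Line bundles generate $\Db(Y_\theta)$, so we are done.
\end{proof}

\subsection{An orthogonal sheaf}

Fix a flat $E$ of codimension two. Choose rational coordinates $x,y$ on $X_\RR/E$, depending only on $\calB$ and $E$, such that $x(\beta_i)\neq0$ for $\beta_i\notin E$. For these weights put $s_i=y(\beta_i)/x(\beta_i)$.

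\begin{proposition}
\label{prop_partial}
Let $s'<s''$ be consecutive values among the $s_i$. Then $D=\sum_{s_i\le s'}x(\beta_i)$ is bounded.
\end{proposition}

\begin{proof}
Replacing $(x,y)$ by $(-x,-y)$ changes the sign of $D$, so an upper bound is enough. Put
\[
I=\{i\mid x(\beta_i)>0,\ s_i\le s'\},\qquad J=\{i\mid x(\beta_i)<0,\ s_i\ge s''\}.
\]
Both sets are non-empty by weak symmetry. Put $a=\sum_{i\in I}x(\beta_i)$ and $b=-\sum_{i\in J}x(\beta_i)$, so that $a+b=\eta_x+D$. Put $\lambda'=y-s'x$ and $\lambda''=y-s''x$. Each $\lambda\in\{\lambda',\lambda''\}$ is non-positive on the weights indexed by $I\cup J$, and non-negative on all the others. Hence
\[
\sum_{i\in I\cup J}\lambda(\beta_i)=-\eta_\lambda .
\]

Choose a generic $\theta$ with $(x(\theta),y(\theta))$ close to $(0,-1)$. Consider the $S$-algebra
\[
K=\kk[z_i^{\pm1}\mid\beta_i\in E]\,[z_i\mid i\in I\cup J],
\]
on which the other variables act by zero. A point of $\Spec K$ is $\theta$-semistable if and only if it has a non-zero coordinate indexed by $I$ and one indexed by $J$. So the semistable locus is the product of a torus and two punctured affine spaces. By the K\"unneth formula, $H^*(V^{ss}(\theta),K)$ is non-zero. It is spanned by monomials whose exponents on $I$ are all non-negative or all negative, and likewise on $J$.

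Shift the grading of $K$ so that $1$ has degree $\chi_0\in X$. Every degree $\chi$ of $H^*(V^{ss}(\theta),K)$ then satisfies the condition in one row of this table:
\[
\begin{array}{c|c|l}
\text{exponents on }I&\text{exponents on }J&\text{condition on }\chi\\ \hline
\ge0&\ge0&\lambda(\chi)\le\lambda(\chi_0)\ \text{ for both }\lambda=\lambda',\lambda''\\
<0&<0&\lambda(\chi)\ge\lambda(\chi_0)+\eta_\lambda\ \text{ for both }\lambda=\lambda',\lambda''\\
<0&\ge0&x(\chi)\le x(\chi_0)-a\\
\ge0&<0&x(\chi)\ge x(\chi_0)+b
\end{array}
\]
We show that, if $D$ is large, then $\chi_0$ can be chosen so that no $\chi\in\calL$ satisfies any row. Let $C\ge0$ bound the constants in \eqref{eq_width} for $x,\lambda',\lambda''$.

The last two rows are excluded when
\[
\max x(\calL)-b<x(\chi_0)<\min x(\calL)+a .
\]
By \eqref{eq_width}, this is a vertical strip of width at least $D-C$ in the plane $X_\RR/E$.

Let $p$ be the point of this plane with $\lambda'(p)=\min\lambda'(\calL)$ and $\lambda''(p)=\min\lambda''(\calL)$. By \eqref{eq_width}, the first two rows are excluded when
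\[
\lambda'(\chi_0-p)<0\ \text{ and }\ \lambda''(\chi_0-p)>C,
\]
and also when the same holds with $\lambda'$ and $\lambda''$ exchanged. These conditions describe two sectors, one opening to the left and one to the right. At horizontal distance $h$ from $p$, their vertical cross-section has length $h(s''-s')-C$, once this is positive.

So a sufficiently wide vertical strip, wherever it lies, meets one of the sectors in a set that contains a disc of any prescribed radius. The image of $X$ is a lattice in the plane. Hence a suitable $\chi_0$ exists as soon as $D$ exceeds a bound depending only on $\calB$.

For such a $\chi_0$ we have $\RHom_{Y_\theta}(P_\chi,K)=0$ for all $\chi\in\calL$. By Lemma~\ref{lem_generate} this holds for all $\chi\in X$. That contradicts $H^*(V^{ss}(\theta),K)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_obstruction}]
The flats $H$ of codimension one that contain $E$ correspond to the slopes $s_i$. Taking differences of the sums in Proposition~\ref{prop_partial}, and using $\sum_i\beta_i=0$, we see that $\beta_H$ is bounded modulo $E$. For fixed $H$, the flats $E$ of codimension one in $H$ have intersection zero. So $\beta_H$ is bounded.

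Now let $E$ be any flat of codimension at least two. Let $E_1,\dots,E_m$ be the flats that contain $E$ and have dimension one more. We have $m\ge2$, and each weight outside $E$ lies in exactly one $E_k$. Thus $\sum_k(\beta_{E_k}-\beta_E)=-\beta_E$, that is,
\[
(m-1)\beta_E=\sum_{k=1}^m\beta_{E_k}.
\]
By descending induction on the dimension, $\beta_E$ is bounded for every flat. In particular it is bounded for every line.
\end{proof}

\subsection{Summands of small rank}

Theorem~\ref{thm_obstruction} is part (a) of Theorem~\ref{intro_obstruction}. Part (b) follows from it and from the next proposition, which uses the familiar principle that rigid modules are equivariant.

\begin{proposition}
\label{prop_rank}
Suppose that every weight occurs at least $N\ge3$ times. If a direct sum of modules of rank at most $N-2$ gives an NCCR of $R$, then $R$ has a splitting NCCR.
\end{proposition}

\begin{proof}
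Write $V=\prod_{\beta\in\calB}V_\beta$, grouping the coordinates by weight, and put $V^\circ=\prod_\beta(V_\beta\setminus\{0\})$. The orbits in $V^\circ$ are closed and free, so the image of $V^\circ$ in $\Spec R$ is smooth.

Consider a closed orbit on which exactly $k\ge1$ of the components in the $V_\beta$ vanish. The remaining weights span a subspace, and the $k$ missing weights positively span the quotient by it. So that subspace has codimension at most $k-1$. Such orbits therefore form a subset of codimension at least $kN-(k-1)\ge3$ in $\Spec R$. Thus $R$ is regular in codimension two.

Let $M$ be one of the given summands. It is locally free on an open set $O$ whose complement has codimension at least three. Since $\End_R(M)$ is MCM, its sheaf has no first cohomology on $O$. So every self-extension of $M$ splits on $O$, and then on $\Spec R$ by reflexivity. Hence $\Ext^1_R(M,M)=0$.

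By \cite[Proposition~6.1]{KMV}, a finitely generated module without self-extensions over the completion of $R$ at the origin is the completion of a graded module. For graded modules, the property of giving an NCCR can be checked on that completion. So we may assume that all the summands are graded by total degree.

The group $H=\prod_\beta\SL(V_\beta)$ acts on $R$. The pairs $(h,\phi)$, where $h\in H$ and $\phi$ is a graded $h$-semilinear automorphism of $M$, form a linear algebraic group $H'$. The obstruction to lifting a derivation of $R$ to $M$ lies in $\Ext_R^1(M,M)=0$. So $H'\to H$ is surjective on Lie algebras. Since $H$ is semisimple and simply connected, this map splits. Thus $M$ is $H$-equivariant, and so is the reflexive $S$-module $\widetilde M=(M\otimes_RS)^{**}$.

The group $H$ acts transitively on $V^\circ$. Its stabilizer is a product of groups $\SL_m\ltimes\kk^m$ with $m\ge N-1\ge2$. In a representation of dimension at most $N-2$, each $\SL_m$ acts trivially. So does its normal closure, which is the whole factor. Hence $\widetilde M$ is an equivariantly trivial bundle on $V^\circ$.

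By reflexivity, $\widetilde M\cong\widetilde M^H\otimes_\kk S$, and this isomorphism respects the $X$-grading. So $\widetilde M$ is a direct sum of modules $P_\chi$. The action is generic, so $M=\widetilde M_0$. Therefore $M$ is a direct sum of modules of rank one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro_cor}]
Let $\calB=([-L,L]^r\cap\ZZ^r)\setminus\{0\}$, and let $C$ be the constant of Theorem~\ref{intro_obstruction}. If every element of $\calB$ occurs at least twice, then the action is generic.

(a) Take every element of $\calB$ with multiplicity $\rho+3$. Add $k>C$ further copies of each of $e_1$, $e_2$ and $-e_1-e_2$, where $e_1,e_2$ are the first two basis vectors. There are exactly three unbalanced lines, so the ring has an NCCR by Theorem~\ref{intro_existence}. The other assertion is Theorem~\ref{intro_obstruction}(b).

(b) Choose the $\beta_i$ independently and uniformly in $\calB$. Their sum is an aperiodic centred random walk on $\ZZ^r$. By the local limit theorem, it is zero with probability at least a positive constant times $n^{-r/2}$, for large $n$.

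Let $m$ be the number of lines that meet $\calB$, so that $m>r$. The family $(\beta_\ell)_\ell$ is a centred random walk that spans a lattice of rank $m$. So the probability that $\|\beta_\ell\|\le C$ for all $\ell$ is $O(n^{-m/2})$. The probability that some element of $\calB$ occurs fewer than $n/(2|\calB|)$ times is exponentially small.

Conditioned on $\sum_i\beta_i=0$, both exceptional events have probability $O(n^{-1/2})$. Theorem~\ref{intro_obstruction}(b) applies to all remaining sequences, and any $c<1/(2|\calB|)$ works for large $n$.
\end{proof}

\end{document}
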